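\documentclass{article}

\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\numberwithin{equation}{section}
\newcommand*{\pf}{\mathfrak p}
\newcommand*{\qf}{\mathfrak q}
\newcommand*{\ac}{\mathfrak a}
\newcommand*{\bc}{\mathfrak b}
\newcommand*{\e}[1]{\mathrm{e}^{#1}}
\newcommand*{\om}{\omega}
\newcommand*{\ze}{\zeta}
\newcommand*{\vp}{\varphi}
\newcommand*{\vr}{\varrho}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\te}{\theta}
\newcommand*{\la}{\lambda}
\newcommand*{\si}{\sigma}
\newcommand*{\ga}{\gamma}
\newcommand*{\de}{\delta}
\newcommand*{\ka}{\kappa}
\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Ab}{\mathbf A}
\newcommand*{\Bb}{\mathbf B}
\newcommand*{\Cb}{\mathbf C}
\newcommand*{\Jb}{\mathbf J}
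\newcommand*{\un}[1]{\underline{#1}}

\begin{document}

\title{One more family has random walking shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 \dots and it completes the list for attractive systems on \(\Zb\) in which particles jump one at a time, at rates depending on the two sites involved. Bal\'azs, Duffy and Pantelli determined the nearest neighbour zero range processes that have random walking product shocks. We solve the same problem for arbitrary attractive rates and jumps of arbitrary length. Besides the known examples there is exactly one family: exclusion processes with \(N\) particles per site and \(q\)-binomial marginals, \(q\ge1\), which are attractive if and only if \(q^N\le q+1\). We also determine which models support several interacting shocks, and prove the Rankine-Hugoniot formula for any number of zero range shocks.
\end{abstract}

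\section{Introduction}

On the hydrodynamic scale a shock of an asymmetric particle system is a jump of the density that travels at constant speed. On the lattice its position can be marked by a \emph{second class particle}, the discrepancy between two coupled copies of the system. The distribution around this marker is usually complicated. In a few models, however, a product measure with one density on each side of the marker evolves into a mixture of its own translates, weighted by the transition probabilities of a simple random walk. This paper determines the models with such \emph{random walking shocks}.

Product shocks seen from a second class particle were found by Derrida, Lebowitz and Speer \cite{dls} for the asymmetric simple exclusion process (ASEP), and by Bal\'azs \cite{b01} for the exponential bricklayers process. The random walk motion was discovered by Belitsky and Sch\"utz \cite{bs02} in the first model and by Bal\'azs \cite{b04} in the second. Bal\'azs, Farkas, Kov\'acs and R\'akos \cite{bfkr} joined the two viewpoints within the misanthrope framework of Cocozza-Thivent \cite{coco}, and added an exponential zero range process to the examples. The connection with duality is developed in \cite{bs18,s23}.

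Exhaustive searches have been made in restricted classes. Krebs, Jafarpour and Sch\"utz \cite{kjs}, R\'akos and Sch\"utz \cite{rs}, and Tabatabaei and Sch\"utz \cite{ts} examined lattice gases with two or three states per site. Closest to us is the theorem of Bal\'azs, Duffy and Pantelli \cite{bdp}, which classifies the attractive nearest neighbour zero range processes with the property and identifies the totally asymmetric \(q\)-zero range process (\(q\)-TAZRP) as one of them. ASEP, these zero range processes and exponential bricklayers are still the three families listed in the recent paper \cite{b26}.

We remove the zero range and the nearest neighbour assumptions from the classification of \cite{bdp}. The rates may be any attractive functions of the occupations of the departure and arrival sites. We do not impose the algebraic conditions of \cite{coco,bfkr}, nor any form of the marginals on the two sides of the shock. One new family appears, which we call \emph{\(q\)-binomial exclusion}. It contains ASEP and symmetric partial exclusion as boundary cases. Its other members differ from the three families above in that a single shock performs a random walk, while the product description breaks down when two shocks meet. Finally, we extend the Rankine-Hugoniot formula from two zero range shocks to any number, a point left open in \cite{bdp}.

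The proof starts, as in \cite{bfkr}, from telescoping equations on single edges. The main step is a rigidity statement: the occupation law at the second class particle is, in either copy, a linear combination of the two bulk marginals. We obtain it by closing the two edges at the shock into a ring with a tilted current; for ASEP shocks under a tilted current see \cite{bs13}. A linear relation follows between the time-reversed rates, of the kind behind G\"artner's microscopic Hopf-Cole transform \cite{g}. Attractivity then selects the models.

Section \ref{sc:mod} defines the models. The results are stated in Section \ref{sc:rws} and proved in Section \ref{sc:pf}.

\section{The models}\label{sc:mod}

Let \(I\subseteq\Zb\) be a finite or infinite interval with at least two elements, and put \(\hat I=\{y:y,\,y+1\in I\}\). In a configuration \(\un\om\in I^\Zb\), the pair \((\om_i,\om_{i+1})=(y,z)\) changes to
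\[
 (y-1,\,z+1)\ \text{ at rate }\pf(y,z),\qquad(y+1,\,z-1)\ \text{ at rate }\qf(y,z).
\]
The rates are non-negative, not all zero, and vanish if the jump would leave \(I\). The model is assumed \emph{attractive}: \(\pf\) is non-decreasing in \(y\) and non-increasing in \(z\), while \(\qf\) is non-increasing in \(y\) and non-decreasing in \(z\).

Two copies \(\un\om\le\un\ze\) evolve in the \emph{basic coupling}. For each edge and direction they jump together at the smaller of their two rates, and the copy with the larger rate also jumps alone, at the difference of the two. This preserves the order, and \(\ze_i-\om_i\) is the number of second class particles at \(i\). We write \(L\) for the formal generator of the pair.

We classify models up to three \emph{symmetries}: translation of \(I\), reflection of the lattice, and the particle-hole map \((\un\om,\un\ze)\mapsto(-\un\ze,-\un\om)\).

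For a function \(g\) that is positive on \(\hat I+1\), let \(\mu^\te\) be the probability distribution on \(I\) with
\[
 g(y+1)\mu^\te(y+1)=\e\te\mu^\te(y)\qquad(y\in\hat I).
\]
Only parameters \(\te\) for which it exists will be used. Its mean is denoted by \(\vr(\te)\).

We now define the new family. Write \([y]=(q^y-1)/(q-1)\) for \(y\in\Zb\), with \([y]=y\) if \(q=1\). Let \(N\ge1\), \(q\ge1\) and \(I=\{0,\dots,N\}\). Let \(S_y\) be a random \(y\)-element subset of \(\{0,\dots,N-1\}\), with \(\Pv(S_y=S)\) proportional to \(\prod_{i\in S}q^i\). This is the \(q\)-exchangeable law familiar from the fusion of vertex models \cite{cp}. Put \(\pi_i(y)=\Pv(i\in S_y)\) and \(\bar\pi_i=1-\pi_i\). The rates of \emph{\(q\)-binomial exclusion} are
\begin{equation}
 \begin{aligned}
  \pf(y,z)&=q\sum_{i=0}^{N-1}\pi_i(y)\bar\pi_i(z)-\sum_{i=1}^{N-1}\pi_i(y)\bar\pi_{i-1}(z),\\
  \qf(y,z)&=\sum_{i=0}^{N-1}\bar\pi_i(y)\pi_i(z)-q\sum_{i=1}^{N-1}\bar\pi_i(y)\pi_{i-1}(z).
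 \end{aligned}\label{eq:new}
\end{equation}
By Lemma \ref{lm:att} below they define an attractive model exactly when \(q^N\le q+1\).

\section{Random walking shocks}\label{sc:rws}

Let \(\mu_-\) and \(\mu_+\) be probability distributions on \(I\) which, as in \cite{bdp}, charge every point. Let \(\hat\mu\) be any probability distribution on \(\hat I\). Under the \emph{shock measure} \(\un\nu_j\) there is a single second class particle, at site \(j\), and the \(\om_i\) are independent, with law \(\mu_-\) for \(i<j\), \(\hat\mu\) for \(i=j\), and \(\mu_+\) for \(i>j\). We assume that in both copies the total rate of jumps involving any given site has finite mean under \(\un\nu_0\).

The \emph{random walking shock property} means that, for some \(P,\,Q\ge0\),
\begin{equation}
 \un\nu_0(L\vp)=P\cdot[\un\nu_1(\vp)-\un\nu_0(\vp)]+Q\cdot[\un\nu_{-1}(\vp)-\un\nu_0(\vp)]\label{eq:main}
\end{equation}
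for all bounded cylinder functions \(\vp\). This is the identity studied in \cite{bfkr,bdp}, and as there we do not address the construction of dynamics with unbounded rates. When \(I\) is finite, cylinder functions form a core. Then \eqref{eq:main} says that the law at time \(t\) is \(\sum_j\Pv(X(t)=j)\un\nu_j\), where \(X\) is a walk from \(0\) with right rate \(P\) and left rate \(Q\).

\begin{tm}\label{tm:single}
 Up to the symmetries, the random walking shock property holds if and only if the model and the marginals are among the following.
 \begin{enumerate}
  \item\label{it:iw} \(I=\Zb^+=\{0,1,\dots\}\), \(\pf(y,z)=\ac y\) and \(\qf(y,z)=\bc z\) with \(\ac>0\), \(\bc\ge0\), and \(\mu_-=\hat\mu=\mu_+\) is Poisson. Here \(P=\ac\), \(Q=\bc\).
  \item\label{it:zr} \(\qf=0\) and \(\pf(y,z)=g(y)=\ac\e{\de y}+\bc\) with \(\ac\de>0\), where either \(I=\Zb^+\) and \(\bc=-\ac\), or \(I=\Zb\), \(\de>0\) and \(\bc\ge0\). The marginals are \(\mu_-=\mu^{\si+\de}\) and \(\hat\mu=\mu_+=\mu^\si\). Here \(P=(\e\de-1)(\e\si-\bc)\), \(Q=0\).
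  \item\label{it:bl} \(I=\Zb\), \(\qf=0\) and \(\pf(y,z)=\ac g(y)+\bc g(-z)\), with \(g(y)=\e{\de(y-1/2)}\) and \(\ac,\bc,\de>0\). The marginals are \(\mu_-=\mu^{\si+\de}\) and \(\hat\mu=\mu_+=\mu^\si\). Here \(P=\ac\e\si(\e\de-1)\), \(Q=\bc\e{-\si}(1-\e{-\de})\).
  \item\label{it:new} \(I=\{0,\dots,N\}\), and the rates are \(\ac>0\) times \eqref{eq:new}, with \(q\ge1\) and \(q^N\le q+1\). The marginals \(\mu_-\), \(\hat\mu\), \(\mu_+\) are the laws of
  \[
   \xi_0+\dots+\xi_{N-1},\qquad\xi_1+\dots+\xi_{N-1},\qquad\xi_1+\dots+\xi_N,
  \]
  where the \(\xi_i\) are independent Bernoulli variables of mean \(\alpha q^i/(1+\alpha q^i)\), and \(\alpha>0\) is arbitrary. Here
  \[
   P=\frac{\ac q^N}{[N]}\cdot\frac{1+\alpha}{1+\alpha q^N},\qquad Q=\frac\ac{[N]}\cdot\frac{1+\alpha q^N}{1+\alpha}.
  \]
 \end{enumerate}
\end{tm}
The cases relate to earlier work as follows.
\begin{enumerate}
 \item These are independent walkers, and the density does not jump.
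 \item These are the three non-linear zero range cases of \cite[Theorem 3.1]{bdp}; \(\de<0\) gives \(q\)-TAZRP.
 \item For \(\ac=\bc\) this is the bricklayers process of \cite{bfkr}, and unequal weights follow by linearity. Thus an infinite \(I\) admits essentially no example beyond the known ones.
 \item For \(N=1\) this is ASEP, with no upper bound on \(q\). For \(q=1\) it is symmetric partial exclusion, and the density does not jump. For \(N\ge2\) and \(q>1\) the model is, to our knowledge, new. With \(N=2\) and \(\ac=1+q\) its rates are
 \[
  \begin{aligned}
   \pf(1,0)=\pf(2,1)&=q^2,&\quad\pf(1,1)&=\frac{q^2}{1+q},&\quad\pf(2,0)&=(1+q)(2q-1),\\
   \qf(0,1)=\qf(1,2)&=1,&\qf(1,1)&=\frac q{1+q},&\qf(0,2)&=(1+q)(2-q),
  \end{aligned}
 \]
 and \(q\) ranges up to the golden ratio. Unlike those of the deformed exclusion processes in \cite{cgrs,am}, the rates do not factorise over the two sites. The new models also lie outside the misanthrope family of \cite{bfkr}, in which \(\pf(y+1,z)\mu(y+1)\mu(z)\) is symmetric in \(y\) and \(z\) for the stationary marginals \(\mu\); see the remark after Lemma \ref{lm:gf}.
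\end{enumerate}

Next we allow long jumps. For each \(\ell\ge1\), let attractive rates \((\pf_\ell,\qf_\ell)\) act on all pairs of sites \((i,i+\ell)\). Some, but not all, of these pairs of rates may vanish identically. We keep the basic coupling and the integrability assumption, and replace \eqref{eq:main} by
\begin{equation}
 \un\nu_0(L\vp)=\sum_{\ell\ge1}\Bigl(P_\ell\cdot[\un\nu_\ell(\vp)-\un\nu_0(\vp)]+Q_\ell\cdot[\un\nu_{-\ell}(\vp)-\un\nu_0(\vp)]\Bigr),\label{eq:long}
\end{equation}
with summable \(P_\ell,\,Q_\ell\ge0\).
\begin{tm}\label{tm:long}
 If \(\mu_-\ne\mu_+\), then \eqref{eq:long} forces \(\pf_\ell=\qf_\ell=0\) for all \(\ell\ge2\), so Theorem \ref{tm:single} gives all solutions. If \(\mu_-=\mu_+\), then \eqref{eq:long} holds if and only if each non-zero pair \((\pf_\ell,\qf_\ell)\), regarded as a nearest neighbour model, has the random walking shock property with the given marginals.
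\end{tm}
Long jumps therefore occur only for independent walkers and symmetric partial exclusion.

We turn to several shocks. Take \(n\ge2\) random walking shocks \((\mu_{k-1},\hat\mu_k,\mu_k)\), \(1\le k\le n\), of the same model, with \(\mu_{k-1}\ne\mu_k\). For positions \(x_1\le\dots\le x_n\), at most \(|I|-1\) of them on any one site, let \(\un\nu_{\un x}\) be the following product measure with second class particles at the \(x_k\). The law of \(\om_i\) is \(\mu_k\) if \(x_k<i<x_{k+1}\), where \(x_0=-\infty\) and \(x_{n+1}=\infty\). It is \(\hat\mu_k\) if particle \(k\) is alone at \(i\). On a shared site it may be any law depending on the labels present. The \emph{multiple shock property} holds if these last laws can be chosen so that every \(\un\nu_{\un x}L\) is a finite linear combination of measures \(\un\nu_{\un x'}\).
\begin{tm}\label{tm:multi}
 For every \(n\ge2\), the multiple shock property holds in cases \ref{it:zr} and \ref{it:bl} and for ASEP. It fails in case \ref{it:new} when \(N\ge2\).
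\end{tm}
The positive half is taken from \cite{bfkr,bdp}; the negative half is new.

In case \ref{it:zr}, put \(\si_k=\si_0-k\de\), so that \(\mu_k=\mu^{\si_k}\). By \cite[Theorem 3.2]{bdp} the shocks move as the following Markov chain \(X_1\le\dots\le X_n\): if a site carries exactly the labels \(k-m+1,\dots,k\), then walker \(k\) jumps to the right at rate
\begin{equation}
 (\e{\de m}-1)(\e{\si_k}-\bc).\label{eq:walk}
\end{equation}
The stationary flux under \(\mu^\si\) is \(\e\si\), so the limit below is the Rankine-Hugoniot velocity. It was identified in \cite{bdp} for \(n\le2\).
\begin{pr}\label{pr:rh}
 In case \ref{it:zr}, for all \(n\ge1\) and \(1\le k\le n\), almost surely
 \[
  \lim_{t\to\infty}\frac{X_k(t)}t=\frac{\e{\si_0}-\e{\si_n}}{\vr(\si_0)-\vr(\si_n)}.
 \]
\end{pr}

\section{Proofs}\label{sc:pf}

Write \(A=\mu_-\), \(B=\mu_+\), \(C=C_0=\hat\mu\) and \(C_1(y)=C(y-1)\), all extended by zero to \(\Zb\). Put
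\[
 u(y,z)=\pf(y+1,z),\qquad v(y,z)=\qf(y,z+1)\qquad(y,z\in\hat I),
\]
and \(u=v=0\) elsewhere. For sequences \(F\) and \(G\) define
\[
 \begin{aligned}
  J_{FG}(y,z)&=u(y,z)F(y+1)G(z)-v(y,z)F(y)G(z+1),\\
  D_{FG}(y,z)&=J_{FG}(y,z-1)-J_{FG}(y-1,z).
 \end{aligned}
\]
Then \(D_{FG}\) is the time derivative of \(F\otimes G\) under the dynamics of one edge.

On the edge \((-1,0)\) the two copies have laws \(A\otimes C_0\) and \(A\otimes C_1\). The time derivative of their joint law under the coupled dynamics of this edge has a part \(K_-\) where the second class particle is still at \(0\), and a part \(M_-\) where it has moved to \(-1\). Define \(K_+\) and \(M_+\) likewise on the edge \((0,1)\). As functions of the \(\om\)-occupations of the edge, the basic coupling gives
\begin{equation}
 \begin{aligned}
  K_-(y,z)&=J_{AC_1}(y,z)-J_{AC_0}(y-1,z),&\quad M_-(y,z)&=J_{AC_0}(y,z-1)-J_{AC_1}(y,z),\\
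  K_+(y,z)&=J_{C_0B}(y,z-1)-J_{C_1B}(y,z),&M_+(y,z)&=J_{C_1B}(y,z)-J_{C_0B}(y-1,z).
 \end{aligned}\label{eq:km}
\end{equation}
For example,
\[
 M_+(y,z)=[u(y,z)-u(y-1,z)]C(y)B(z)+[v(y-1,z)-v(y,z)]C(y-1)B(z+1)
\]
accounts for a right jump of \(\un\ze\) alone and a left jump of \(\un\om\) alone. We call a function of \((y,z)\) \emph{additive} if it is a function of \(y\) plus a function of \(z\).

\begin{lm}\label{lm:loc}
 Identity \eqref{eq:main} holds if and only if there are functions \(h\), \(h^+\), \(k\) such that
 \begin{align}
  D_{AA}&=[h(z)-h(y)]A(y)A(z),&D_{BB}&=[h^+(z)-h^+(y)]B(y)B(z),\label{eq:bulk}\\
  K_-&=[k(z)-h(y)]A(y)C(z),&K_+&=[h^+(z)-k(y)]C(y)B(z),\label{eq:stay}\\
  M_-&=Q\,C(y)B(z),&M_+&=P\,A(y)C(z).\label{eq:move}
 \end{align}
 In that case \(C>0\) on \(\hat I\), the function \(r(y,z)=u(y,z)+v(z,y)\) is positive on \(\hat I^2\),
 \begin{equation}
  r(y,z)A(y+1)A(z)=r(z,y)A(z+1)A(y),\label{eq:bal}
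 \end{equation}
 and \(B(y)\) is proportional to \(q^yA(y)\) for some \(q>0\).
\end{lm}
\begin{proof}
 It suffices to test \eqref{eq:main} with \(\vp=\mathbf1\{\ze_j>\om_j\}\psi(\un\om)\) for \(j=0,\pm1\). The cases \(j=\pm1\) are equivalent to \eqref{eq:move}. The case \(j=0\) reads
 \begin{equation}
  \sum_i\Delta_i(\psi)=-(P+Q)\un\nu_0(\psi).\label{eq:sum}
 \end{equation}
 Here \(\Delta_i\) is the finite signed measure obtained from the law of \(\un\om\) on replacing the factors at \(i\) and \(i+1\) by \(D_{AA}\), \(K_-\), \(K_+\) or \(D_{BB}\), for \(i\le-2\), \(i=-1\), \(i=0\) or \(i\ge1\) respectively.

 Assume \eqref{eq:sum}. Take \(\psi=\psi_1(\om_i)\psi_2(\om_{i+1})\) with bounded factors of mean zero. Every term except \(\Delta_i(\psi)\) vanishes, hence so does this one. Choosing factors supported on two points, we see that the density of \(\Delta_i\) has vanishing mixed differences on the support of \(\un\nu_0\), so it is additive there. In particular \(D_{AA}=[h(z)-h'(y)]A(y)A(z)\). Testing with \(\psi_1(\om_{-2})\) shows that \(h-h'\) is constant, and the constant is zero because \(D_{AA}\) has total mass zero. The same argument applies to \(B\), proving \eqref{eq:bulk}.

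 By \eqref{eq:bulk}, \(D_{AA}(y,z)+D_{AA}(z,y)=0\). This says that \(J_{AA}(y,z)-J_{AA}(z,y)\) is constant on each line \(y+z=n\). Being antisymmetric, it is zero, which is \eqref{eq:bal}. Thus the zero set of \(r\) in \(\hat I^2\) is symmetric. By attractivity it is closed under decreasing \(y\) and increasing \(z\), and by symmetry under the opposite moves too. The rates are not all zero, so the set is empty. Since \(B\) also satisfies \eqref{eq:bal}, the ratio \(B/A\) is geometric.

 Suppose \(C(z)=0\) for some \(z\in\hat I\), and take \(\psi=\mathbf1\{\om_0=z\}\) in \eqref{eq:sum}. We get
 \[
  C(z-1)\sum_y[u(y,z)A(y+1)+v(z,y)B(y+1)]+C(z+1)\sum_y[v(y,z)A(y)+u(z,y)B(y)]=0.
 \]
 As \(r>0\), this gives \(C(z\pm1)=0\), and by iteration \(C=0\), which is absurd. So \(C>0\) on \(\hat I\), and \(K_\pm\) have additive densities. Testing with centred functions of \(\om_{-1}\), \(\om_0\) and \(\om_1\) matches the one-variable parts on adjacent edges up to constants. These constants can be absorbed into \(k\) and \(h^+\), which gives \eqref{eq:stay}.

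 Conversely, assume \eqref{eq:bulk}--\eqref{eq:move}, and let \(\psi\) depend on the sites of \([-n,n]\). The densities of \(\Delta_{-n-1},\dots,\Delta_n\) add up to \(h^+(\om_{n+1})-h(\om_{-n-1})\), which is independent of \(\psi\). Hence the left side of \eqref{eq:sum} is \((\sum h^+B-\sum hA)\,\un\nu_0(\psi)\). Since \(K_\pm+M_\pm\) has total mass zero, the choice \(\psi=1\) shows that
 \begin{equation}
  \sum h^+B-\sum hA=-(P+Q).\label{eq:mass}
 \end{equation}
 This proves \eqref{eq:sum}.
\end{proof}

Equations \eqref{eq:bulk}--\eqref{eq:move} are unchanged if \(A\), \(B\) and \(C\) are all multiplied by \(\alpha^y\). They also make sense without normalisation: if \(A\) and \(B\) have masses \(Z_A\) and \(Z_B\), the rates of the shock are \(PZ_A/Z_B\) and \(QZ_B/Z_A\). From now on we scale \(B\) so that \(B(y)=q^yA(y)\), and \(P\), \(Q\) denote the correspondingly scaled constants. Then \(D_{BB}=q^{y+z}D_{AA}\), so \(h^+=h+\ka\) for a constant \(\ka\). If \(q=1\), then \(\ka=-P-Q\) by \eqref{eq:mass}.

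For \(\ve=0,1\) put \(c_\ve=C_\ve/A\) and \(d_\ve=C_\ve/B\) on \(I\), and let
\[
 f(y)=\frac{A(y)}{A(y+1)}=\frac{c_1(y+1)}{c_0(y)}\qquad(y\in\hat I).
\]
Equations \eqref{eq:move} become
\begin{align}
 P&=[u(y,z)-u(y-1,z)]\frac{c_0(y)}{d_0(z)}+[v(y-1,z)-v(y,z)]\frac{c_1(y)}{d_1(z+1)}&&(y\in I,\ z\in\hat I),\label{eq:R}\\
 Q&=[u(y,z-1)-u(y,z)]\frac{d_1(z)}{c_1(y+1)}+[v(y,z)-v(y,z-1)]\frac{d_0(z)}{c_0(y)}&&(y\in\hat I,\ z\in I).\label{eq:L}
\end{align}
All four summands are non-negative by attractivity. We also use the time-reversed rates
\[
 u^*(y,z)=u(y,z-1)\frac{f(z-1)}{f(y)},\qquad v^*(y,z)=v(y-1,z)\frac{f(y-1)}{f(z)}\qquad(y,z\in I),
\]
with \(u^*=0\) unless \(y+1,z-1\in I\), and \(v^*=0\) unless \(y-1,z+1\in I\).

\begin{lm}\label{lm:rig}
 If \eqref{eq:main} holds, then \(P+Q>0\), and \(c_0\), \(c_1\) span the same two-dimensional space of functions on \(I\) as \(1\) and \([y]\). Moreover,
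 \begin{equation}
  v^*(y,z)-q^{-1}u^*(y,z)=Q[y]+P[-z]+\ka_0\qquad(y,z\in I)\label{eq:hc}
 \end{equation}
 for a constant \(\ka_0\), which is zero if \(\min I=0\).
\end{lm}
\begin{proof}
 If \(P=Q=0\), all summands in \eqref{eq:R} and \eqref{eq:L} vanish, so \(\pf\) and \(\qf\) are constant. If \(I\) has an endpoint, both constants are zero. If \(I=\Zb\), then \eqref{eq:bal} makes \(A\) geometric, hence not summable. So \(P+Q>0\). The functions \(c_0\) and \(c_1\) are linearly independent, because a probability distribution on \(\Zb\) is not proportional to its shift.

 By \eqref{eq:km},
 \[
  \begin{aligned}
   D_{AC_0}&=K_-+M_-,&\qquad D_{AC_1}(y,z)&=K_-(y,z-1)+M_-(y-1,z),\\
   D_{C_0B}&=K_++M_+,&D_{C_1B}(y,z)&=K_+(y-1,z)+M_+(y,z-1).
  \end{aligned}
 \]
 Insert \eqref{eq:bulk}--\eqref{eq:move} into \(D_{AC_\ve}-c_\ve(z)D_{AA}\) and \(q^{-z}D_{C_\ve B}-c_\ve(y)D_{AA}\), and divide by \(A(y)A(z)\). With \(u^*\), \(v^*\) evaluated at \((y,z)\in I^2\), the result is
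 \begin{align}
  u^*\cdot[c(z-1)-c(z)]+v^*\cdot[c(z+1)-c(z)]&=m_c(z)+Qq^zc(y),\label{eq:e1}\\
  u^*\cdot[q^{-1}c(y+1)-c(y)]+v^*\cdot[qc(y-1)-c(y)]&=\ka c(y)-m_c(y)+Pq^{-z}c(z)\label{eq:e2}
 \end{align}
 for \(c=c_\ve\), where \(m_{c_\ve}(z)=[k(z-\ve)-h(z)]c_\ve(z)\). Extending \(c\mapsto m_c\) linearly, we have these equations for all \(c\) in the complex span \(V\) of \(c_0\) and \(c_1\).

 We now identify \(V\). There is nothing to prove if \(|I|=2\), so let \(|I|\ge3\). Put \(\tau=\sqrt q\), \(\ga(y)=\tau^{-y}c(y)\) and \(\Gamma(y,z)=\ga(y)+\ga(z)\). Add \(\tau^{-z}\) times \eqref{eq:e1} to \(\tau^{-y}\) times \eqref{eq:e2}, and then add the same expression with \(y\) and \(z\) interchanged. The unknown function \(m_c\) cancels, leaving
 \begin{equation}
  w(y,z)\Gamma(y+1,z-1)+w(z,y)\Gamma(y-1,z+1)=T(y,z)\Gamma(y,z),\label{eq:ring}
 \end{equation}
 where
 \[
  \begin{aligned}
   w(y,z)&=\tau^{-1}u^*(y,z)+\tau v^*(z,y),\\
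   T(y,z)&=(u^*+v^*)(y,z)+(u^*+v^*)(z,y)+\ka+Q\tau^{y+z}+P\tau^{-y-z}.
  \end{aligned}
 \]
 These coefficients do not depend on \(c\). Since \(r>0\), we have \(w(y,z)>0\) whenever \(y+1,z-1\in I\).

 At an interior point \(y=z\) of \(I\), \eqref{eq:ring} reads
 \[
  \ga(y+1)+\ga(y-1)=\chi_y\ga(y),\qquad\chi_y=T(y,y)/w(y,y).
 \]
 The solutions of this recurrence form a two-dimensional space, so they are exactly the functions \(\ga\) that come from \(V\). If \(q=1\), then \(\ka=-P-Q\) gives \(\chi_y=2\), and \(V\) consists of the affine functions, as claimed.

 Let \(q\ne1\). If \(y\) and \(y+1\) are both interior, \eqref{eq:ring} at \(z=y+1\) gives
 \[
  \ga(y-1)+\ga(y+2)=\chi'_y\cdot[\ga(y)+\ga(y+1)]
 \]
 with \(\chi'_y\) independent of \(\ga\). The left side equals \((\chi_y-1)\ga(y)+(\chi_{y+1}-1)\ga(y+1)\), and the values \(\ga(y)\), \(\ga(y+1)\) are arbitrary. Thus \(\chi_y\) is a constant \(\chi\). Choose a complex \(\la\) with \(\la+\la^{-1}=\chi\). Then \(V\) contains \(\eta^y\) and \(\vartheta^y\), where \(\eta=\tau\la\) and \(\vartheta=\tau/\la\).

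 Take \eqref{eq:e1} for \(c(y)=\eta^y\) and divide it by \(\eta^z\). Take \eqref{eq:e2} for \(c(y)=\vartheta^y\) and divide it by \(\vartheta^y\). Since \(\eta\vartheta=q\), both left sides equal \(u^*\cdot(\eta^{-1}-1)+v^*\cdot(\eta-1)\). Therefore \(Q\eta^y\vartheta^z-P\vartheta^{-y}\eta^{-z}\) is additive, and its mixed difference gives
 \[
  (\eta-1)(\vartheta-1)(Qq^{y+z+1}-P)=0\qquad(y,z\in\hat I).
 \]
 The last factor is not identically zero, because \(|\hat I|\ge2\), \(q\ne1\) and \(P+Q>0\). So \(\{\eta,\vartheta\}=\{1,q\}\), which identifies \(V\).

 It remains to derive \eqref{eq:hc}. For \(q\ne1\) take \(c=1\). Then \eqref{eq:e1} gives \(m_1(z)=-Qq^z\), and \eqref{eq:e2} becomes
 \[
  (q-1)(v^*-q^{-1}u^*)=Qq^y+\ka+Pq^{-z}.
 \]
 For \(q=1\) take \(c(y)=y\). Then \(v^*-u^*-Qy+Pz\) depends only on \(z\) by \eqref{eq:e1} and only on \(y\) by \eqref{eq:e2}, so it is constant. Finally, \(u^*(0,0)=v^*(0,0)=0\) if \(\min I=0\).
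\end{proof}

The next two lemmas concern the new family. Bold letters denote generating functions, with \(s\) marking the first occupation number and \(t\) the second.

\begin{lm}\label{lm:gf}
 Let \(N\ge1\) and \(q\ge1\). Define \(A\), \(B\), \(C\) by
 \[
  \Cb(s)=\prod_{i=1}^{N-1}(1+q^is),\qquad\Ab(s)=(1+s)\Cb(s),\qquad\Bb(s)=(1+q^Ns)\Cb(s)=\Ab(qs).
 \]
 Then the functions \eqref{eq:new}, whatever their signs, satisfy \eqref{eq:bulk}--\eqref{eq:move} and \eqref{eq:hc} with \(P=q^N/[N]\) and \(Q=1/[N]\).
\end{lm}
\begin{proof}
 We take \(q>1\); the case \(q=1\) follows by continuity. Let \(A_i\) have generating function \(\Ab(s)/(1+q^is)\). Then
 \begin{equation}
  \pi_i(y)A(y)=q^iA_i(y-1),\qquad\bar\pi_i(y)A(y)=A_i(y).\label{eq:pi}
 \end{equation}
 With \(\Sigma_0=\sum_{i=0}^{N-1}q^iA_i(y)A_i(z)\) and \(\Sigma_1=\sum_{i=1}^{N-1}q^iA_i(y)A_{i-1}(z)\), definition \eqref{eq:new} says that
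 \begin{equation}
  u(y,z)A(y+1)A(z)=q\Sigma_0-\Sigma_1,\qquad v(y,z)A(y)A(z+1)=\Sigma_0-\Sigma_1.\label{eq:uv}
 \end{equation}
 Hence \(J_{AA}=(q-1)\Sigma_0\), \(J_{AB}=(q-1)q^z\Sigma_1\) and \(J_{BB}=q^{y+z+1}J_{AA}\). Put
 \[
  E=(q-1)\sum_{i=1}^{N-1}\frac{q^i}{(1+q^is)(1+q^it)},\qquad W=\Cb(s)\Cb(t).
 \]
 In generating functions the three formulas read
 \[
  \Jb_{AA}=E\Ab(s)\Ab(t)+(q-1)W,\quad\Jb_{AB}=E\Ab(s)\Bb(t),\quad\Jb_{BB}=E\Bb(s)\Bb(t)+(q-1)q^NW.
 \]
 Now
 \begin{equation}
  C_0=\frac{q^NA-B}{q^N-1},\qquad C_1=\frac{B-A}{q^N-1},\label{eq:span}
 \end{equation}
 so bilinearity gives
 \[
  \begin{aligned}
   \Jb_{AC_0}&=E\Ab(s)\Cb(t)+PW,&\qquad\Jb_{AC_1}&=tE\Ab(s)\Cb(t)-QW,\\
   \Jb_{C_0B}&=E\Cb(s)\Bb(t)-PW,&\Jb_{C_1B}&=sE\Cb(s)\Bb(t)+PW.
  \end{aligned}
 \]
 Equations \eqref{eq:move} follow:
 \[
  t\Jb_{AC_0}-\Jb_{AC_1}=(Q+Pt)W=Q\Cb(s)\Bb(t),\qquad\Jb_{C_1B}-s\Jb_{C_0B}=P(1+s)W=P\Ab(s)\Cb(t).
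 \]
 Let \(\mathcal D=(q-1)(t\partial_t-s\partial_s)\). From
 \[
  \frac{(t-s)q^i}{(1+q^is)(1+q^it)}=\frac{q^it}{1+q^it}-\frac{q^is}{1+q^is}
 \]
 we get \((t-s)\Jb_{AA}=\mathcal D[\Ab(s)\Ab(t)]\), and the same for \(B\). Using also \(P-Q=q-1\) and \(P+(q-1)q^N=Pq^N\), we find
 \[
  \begin{aligned}
   \Jb_{AC_1}-s\Jb_{AC_0}&=\mathcal D[\Ab(s)\Cb(t)]+[(q-1)s-Q-Ps]W=(\mathcal D-Q)[\Ab(s)\Cb(t)],\\
   t\Jb_{C_0B}-\Jb_{C_1B}&=\mathcal D[\Cb(s)\Bb(t)]-[(q-1)q^Nt+P+Pt]W=(\mathcal D-P)[\Cb(s)\Bb(t)].
  \end{aligned}
 \]
 These are \eqref{eq:bulk} and \eqref{eq:stay} with \(h(y)=(q-1)y\), \(k=h-Q\) and \(h^+=h-P-Q\). The derivation of \eqref{eq:hc} used only \eqref{eq:bulk}--\eqref{eq:move} and \(1\in V\), and the latter holds by \eqref{eq:span}.
\end{proof}
We remark that \(\Sigma_0\) is symmetric in \((y,z)\), whereas \(\Sigma_1(0,1)-\Sigma_1(1,0)=\sum_{i=1}^{N-1}q^i(q^i-q^{i-1})\). Thus the first expression in \eqref{eq:uv} is not symmetric when \(N\ge2\) and \(q>1\). By \eqref{eq:bal} the same is true for every other positive stationary product marginal.

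\begin{lm}\label{lm:att}
 For \(q\ge1\), the rates \eqref{eq:new} are non-negative and attractive if and only if \(q^N\le q+1\).
\end{lm}
\begin{proof}
 Taking complements and reversing the order of \(\{0,\dots,N-1\}\) gives \(\pi_i(N-y)=\bar\pi_{N-1-i}(y)\). Hence both rates are invariant under \((y,z)\mapsto(N-z,N-y)\), and it suffices to study monotonicity in \(z\). Non-negativity will then follow from \(\pf(y,N)=\qf(y,0)=0\).

 The generating polynomial of \(A_i\) has only real roots, so \(A_i\) is log-concave by Newton's inequalities. By \eqref{eq:pi}, \(\pi_i\) is therefore non-decreasing. Since \(\sum_i\pi_i(z)=z\), the increments \(\pi_i(z+1)-\pi_i(z)\) form a probability vector in \(i\).

 Using \(\Pv(i\notin S_y,\,i+1\in S_y)=q\Pv(i\in S_y,\,i+1\notin S_y)\), we regroup \eqref{eq:new} as
 \begin{align}
  \pf(y,z)&=q\pi_{N-1}(y)\bar\pi_{N-1}(z)+(q-1)\sum_{i=0}^{N-2}\Pv(i,\,i+1\in S_y)\,\bar\pi_i(z),\label{eq:p2}\\
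  \qf(y,z)&=\bar\pi_{N-1}(y)\pi_{N-1}(z)-(q-1)\sum_{i=0}^{N-2}\Pv(i,\,i+1\notin S_y)\,\pi_i(z).\label{eq:q2}
 \end{align}
 By \eqref{eq:p2}, \(\pf\) is always non-increasing in \(z\).

 The elementary symmetric polynomial of degree \(y\) in \(1,q,\dots,q^{M-1}\) equals \(q^{y(y-1)/2}\binom My_q\). It follows that \(\bar\pi_{N-1}(z)=[N-z]/[N]\), so \(\pi_{N-1}(z+1)-\pi_{N-1}(z)=q^{N-1-z}/[N]\). Thus \eqref{eq:q2} gives
 \begin{equation}
  \qf(0,z+1)-\qf(0,z)=\frac{q^{N-1-z}}{[N]}-(q-1)\Bigl(1-\frac{q^{N-1-z}}{[N]}\Bigr)=\frac{q^{N-z}+1-q^N}{[N]}.\label{eq:inc}
 \end{equation}
 This is non-negative for all \(0\le z<N\) exactly when \(q^N\le q+1\).

 Assume this inequality. We claim that \(\Pv(i,\,i+1\notin S_y)\le\bar\pi_{N-1}(y)\). The left side is zero for \(y>N-2\). Otherwise it is largest for \(i=0\), when the two smallest weights are excluded, and
 \[
  \frac{\Pv(0,\,1\notin S_y)}{\bar\pi_{N-1}(y)}=\frac{q^{2y}[N-1-y]}{[N-1]}.
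 \]
 For \(q=1\) this is at most one. For \(q>1\) it is at most one if and only if \((q^y-1)(q^{N-1}-q^y-1)\le0\). That is trivial for \(y=0\) and follows from \(q^N\le q+1\) for \(y\ge1\). The claim, together with \eqref{eq:q2} and \eqref{eq:inc}, yields
 \[
  \qf(y,z+1)-\qf(y,z)\ge\bar\pi_{N-1}(y)\,[\qf(0,z+1)-\qf(0,z)]\ge0.\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:single}]
 Cases \ref{it:iw} and \ref{it:zr} have the property by \cite[Theorem 3.1]{bdp}. Case \ref{it:bl} with \((\ac,\bc)=(1,1)\), and also with \((\ac,\bc)=(1,0)\), is \cite[Theorem 3.1]{bfkr}. General weights follow because \eqref{eq:bulk}--\eqref{eq:move} are linear. Case \ref{it:new} follows from Lemmas \ref{lm:loc}, \ref{lm:gf} and \ref{lm:att} after multiplying the weights by \(\alpha^y\); then \(Z_A/Z_B=(1+\alpha)/(1+\alpha q^N)\).

 Now assume \eqref{eq:main}. Equations \eqref{eq:R}, \eqref{eq:L} and \eqref{eq:hc} are unchanged if \(c_0\) and \(c_1\) are multiplied by separate positive constants. If \(\min I=0\), then \eqref{eq:R} and \eqref{eq:hc} \emph{determine the rates} from \(q\), \(P\), \(Q\), \(c_0\) and \(c_1\). Indeed, \eqref{eq:hc} at \((y+1,z)\) expresses \(v(y,z)\) through \(u(\cdot,z-1)\). Then \eqref{eq:R} gives \(u(\cdot,z)\) by recursion in \(y\). As \(u(\cdot,-1)=0\), induction on \(z\) applies. We distinguish four situations.

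 \medskip\noindent\emph{(a) \(I\) is finite.} By the symmetries, \(I=\{0,\dots,N\}\) and \(q\ge1\). Since \(c_0(N)=c_1(0)=0\), Lemma \ref{lm:rig} shows that \(c_0\) is proportional to \([N]-[y]\) and \(c_1\) to \([y]\), as in \eqref{eq:span}. Hence \(A\), \(B\), \(C\) are those of Lemma \ref{lm:gf}, up to constants and a common factor \(\alpha^y\). At \((N,N)\) the left side of \eqref{eq:hc} vanishes, so \(P=q^NQ\). By uniqueness and Lemma \ref{lm:gf}, the rates are a positive multiple of \eqref{eq:new}. Lemma \ref{lm:att} now gives case \ref{it:new}.

 \medskip\noindent\emph{(b) \(I\) is infinite, \(q\ne1\) and \(PQ=0\).} After a reflection, \(Q=0<P\). By \eqref{eq:L} the rates do not depend on \(z\), say \(\pf=g(y)\) and \(\qf=\tilde g(y)\). If \(I\) has a minimum then \(\tilde g=0\), and if it has a maximum then \(g=0\). If \(I=\Zb\), then \eqref{eq:hc} reads
 \[
  \tilde g(y-1)f(y-1)\cdot\frac1{f(z)}-\frac{g(y+1)}{qf(y)}\cdot f(z-1)=P[-z]+\ka_0.
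 \]
 By Lemma \ref{lm:rig}, \(f(z)\) is a M\"obius function of \(x=q^z\), and it is non-constant since \(A\) is summable. So \(1/f(z)\) and \(f(z-1)\) each have one pole in \(x\) on the Riemann sphere, and these poles cannot both be at \(x=0\). The right side has its only pole at \(x=0\). Hence one of the two functions has its pole at \(0\), and the coefficient of the other vanishes for all \(y\). Again \(g=0\) or \(\tilde g=0\).

 By the particle-hole map we may assume \(\tilde g=0\), and then that \(I\) is \(\Zb^+\) or \(\Zb\). Equation \eqref{eq:R} shows that \(d_0\) is constant, that is \(\hat\mu=\mu_+\), and that \(g(y+1)-g(y)=Pq^{-y}\). Put \(\de=-\ln q\). The conditions \(g(0)=0\) on \(\Zb^+\) and \(g\ge0\) on \(\Zb\) leave the rates of case \ref{it:zr}. The marginals follow from \eqref{eq:bal}.

 \medskip\noindent\emph{(c) \(I\) is a half-line, and \(q=1\) or \(PQ>0\).} We may take \(I=\Zb^+\) and \(q\ge1\). On the boundary, \eqref{eq:R} and \eqref{eq:L} give
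 \[
  u(0,z)=P\frac{d_0(z)}{c_0(0)},\qquad v(y,0)=Q\frac{c_0(y)}{d_0(0)}.
 \]
 Both functions are non-increasing, and \(d_0=c_0\) if \(q=1\). So \(c_0\) is a positive, non-increasing combination of \(1\) and \([y]\), and is therefore constant. Also \(c_1\) is proportional to \([y]\).

 If \(q=1\), then \(A=B=C\) is Poisson. The rates \(\pf=Py\), \(\qf=Qz\) satisfy \eqref{eq:R} and \eqref{eq:hc}, so uniqueness gives case \ref{it:iw}. If \(q>1\), we have \(v(y,0)=Q\), and \eqref{eq:R} gives \(u(y,0)=P\cdot(y+1)\). Then \eqref{eq:hc} at \((y,1)\) yields
 \[
  \frac{v(y-1,1)}{[2]}=Q-\frac P{q[y]}\Bigl(1-\frac{y+1}{[y+1]}\Bigr)\qquad(y\ge1).
 \]
 The right side is smaller than \(Q\) and tends to \(Q\) as \(y\to\infty\). This contradicts attractivity.

 \medskip\noindent\emph{(d) \(I=\Zb\), and \(q=1\) or \(PQ>0\).} Positive affine functions on \(\Zb\) are constant, so \(q=1\) would contradict the independence of \(c_0\) and \(c_1\). We may thus assume \(q>1\) and \(PQ>0\). Write \(c_0=a_0+a_1q^y\) and \(c_1=b_0+b_1q^y\). All coefficients are non-negative. If \(a_0=0\), then \(b_0>0\) by independence, and \(A(y+1)/A(y)\to0\) as \(y\to-\infty\), contradicting summability. So \(a_0>0\), and similarly \(b_1>0\).

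 Suppose \(b_0>0\). Then \(1/d_0(z)\) and \(1/d_1(z)\) are \(O(q^z)\). By \eqref{eq:L}, for fixed \(y\) the increments of \(u(y,z)\) are summable as \(z\to-\infty\). Thus \(u(y,z)\) stays bounded, and so does \(v(y,z)\) by monotonicity. Letting \(z\to-\infty\) in \eqref{eq:R} gives \(P=0\), a contradiction.

 Suppose \(a_1>0\). Then \(1/c_0(y)\) and \(1/c_1(y)\) are \(O(q^{-y})\). By \eqref{eq:R} and monotonicity, \(u(y,z)\) and \(v(y,z)\) stay bounded as \(y\to\infty\). Then \eqref{eq:L} gives \(Q=0\), again a contradiction.

 Hence \(c_0\) is constant, while \(c_1\) and \(f\) are proportional to \(q^y\). Put
 \[
  \tilde v(y,z)=v(y,z)-\frac{Qq^{z+1}+Pq^{-y}}{q-1}.
 \]
 For a constant \(\ka_1\), equation \eqref{eq:hc} at \((y+1,z)\) and equation \eqref{eq:R} now read
 \[
  \begin{gathered}
   \tilde v(y,z)=\ka_1q^{z-y}+q^{2(z-y)-3}u(y+1,z-1),\\
   \tilde v(y,z)-\tilde v(y-1,z)=q^{z-y}[u(y,z)-u(y-1,z)]\in[0,\,Pq^{-y}].
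  \end{gathered}
 \]
 By the second line, \(u\) grows at most linearly in \(y\). By the first, \(q^{y-z}\tilde v(y,z)\to\ka_1\) as \(y\to\infty\), and in particular \(\tilde v(y,z)\to0\). Summing the second line then gives
 \[
  -\frac{Pq^{-y}}{q-1}\le\tilde v(y,z)\le0.
 \]
 So \(|\ka_1|\le Pq^{-z}/(q-1)\) for every \(z\), and \(\ka_1=0\). As \(u\ge0\ge\tilde v\), the first line forces \(u=\tilde v=0\). We have found \(\pf=0\), \(\qf(y,z)=(Qq^z+Pq^{-y})/(q-1)\) and \(C=A\), with \(A(y)/A(y+1)\) proportional to \(q^y\). This is the reflection of case \ref{it:bl} with \(\de=\ln q\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:long}]
 Here \(A\), \(B\), \(C\) are normalised, and an index \(\ell\) refers to the rates \((\pf_\ell,\qf_\ell)\). Assume \eqref{eq:long}, and consider its part with the second class particle at \(\pm\ell\). The marginal on the sites \(0\) and \(\pm\ell\) shows that \(M^\ell_\pm\) satisfy \eqref{eq:move} with \(P_\ell\), \(Q_\ell\). For \(\ell\ge2\), the marginal at an intermediate site shows that \(P_\ell=Q_\ell=0\) unless \(A=B\).

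 The part with the second class particle at \(0\) is the analogue of \eqref{eq:sum}, with one term for each pair of sites \(i<j\). A product of centred functions of \(\om_i\) and \(\om_j\) isolates that term. Thus
 \[
  D^\ell_{AA}=[h_\ell(z)-h'_\ell(y)]A(y)A(z),
 \]
 with \(h_\ell\) and \(h'_\ell\) centred. Up to sign these are conditional expectations of the density, so their \(L^1(A)\) norms are summable in \(\ell\). Test with a fixed centred function of \(\om_i\), and let \(i\to-\infty\). The pairs \((i,j)\) with \(j\ge0\) contribute the tail of a convergent series, so \(\sum_\ell h_\ell=\sum_\ell h'_\ell\). The summed rates \(\sum_\ell\pf_\ell\), \(\sum_\ell\qf_\ell\) therefore satisfy the first equation of \eqref{eq:bulk}. As in Lemma \ref{lm:loc}, it follows that \(r>0\) for these rates, and then that \(C>0\) on \(\hat I\).

 Let \(A\ne B\) and \(\ell\ge2\). Since \(M^\ell_\pm=0\), the rates \(\pf_\ell\) and \(\qf_\ell\) are constants, and they vanish unless \(I=\Zb\). If \(I=\Zb\), symmetrising the density of \(D^\ell_{AA}\) shows that
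 \[
  (\pf_\ell+\qf_\ell)\Bigl[\frac{f(z-1)}{f(y)}+\frac{f(y-1)}{f(z)}\Bigr]
 \]
 is additive. As \(f\) is not constant, \(1/f\) and \(f(\cdot-1)\) are non-zero in the space of functions modulo constants. The symmetric tensor product of two non-zero vectors is non-zero, so the bracket is not additive. Hence \(\pf_\ell=\qf_\ell=0\).

 Now let \(A=B\). The densities of \(K^\ell_\pm\) are additive. Testing with centred functions of \(\om_{-\ell}\) and of \(\om_\ell\), and using \(\sum h_\ell=\sum h'_\ell\), we obtain
 \[
  K^\ell_-=[k_\ell(z)-h'_\ell(y)]A(y)C(z),\qquad K^\ell_+=[h_\ell(z)-k'_\ell(y)]C(y)A(z).
 \]
 Centred functions of \(\om_0\) show that \(\sum_\ell(k_\ell-k'_\ell)\) is constant. So the summed rates satisfy \eqref{eq:bulk}--\eqref{eq:move} with \(A=B\), and Theorem \ref{tm:single} implies that \(I\) is bounded on at least one side.

 Each \(D^\ell_{FG}\) then has finite support on every line \(y+z=n\), and sums to zero along it. Moreover, convolution with \(A\) is injective on sequences supported in \(I\). Summing \(D^\ell_{AA}\) gives \(A*((h_\ell-h'_\ell)A)=0\), so \(h_\ell=h'_\ell\). Summing \(D^\ell_{AC}+D^\ell_{CA}\) gives \(A*((k_\ell-k'_\ell+P_\ell+Q_\ell)C)=0\), so \(k_\ell-k'_\ell\) is constant. Thus each pair \((\pf_\ell,\qf_\ell)\) satisfies \eqref{eq:bulk}--\eqref{eq:move}.

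 Conversely, jumps of length \(\ell\) act as a nearest neighbour model on each residue class modulo \(\ell\). If \(A=B\), then \(\un\nu_0\) is a shock measure on \(\ell\Zb\) and a homogeneous product measure on the other classes. The latter contribute nothing, by \eqref{eq:bulk}. Summing \eqref{eq:main} over \(\ell\) gives \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:multi}]
 In the proof of Theorem \ref{tm:single} the ratio \(q\) can be read off from the rates, so all shocks of a listed model have the listed form. The property is then \cite[Theorem 3.2]{bdp} in case \ref{it:zr}, and \cite[Theorem 3.3]{bfkr} for ASEP. The latter theorem also covers case \ref{it:bl} with \((\ac,\bc)=(1,1)\) and \((1,0)\), with the same measures for both: \(\om_i\) has law \(\mu^{\si_0-k\de}\) if there are \(k\) second class particles at or to the left of \(i\). Linearity gives all \(\ac\) and \(\bc\).

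 Suppose the property holds in case \ref{it:new} with \(N\ge2\). Since \(\mu_0\ne\mu_1\), we have \(q>1\). Put particles \(1\) and \(2\) at the origin and all others far to the right, and let \(G\) be the law of \(\om_0\). The part of \(\un\nu_{\un x}L\) in which the two particles are at \(0\) and \(1\) must be a multiple of the corresponding product measure. For some \(R\) and all \(y,z\in\hat I\), this means
 \[
  \begin{aligned}
   R\,\hat\mu_1(y)\hat\mu_2(z)={}&[\pf(y+2,z)-\pf(y,z)]G(y)\mu_2(z)\\
   &+[\qf(y-1,z+1)-\qf(y+1,z+1)]G(y-1)\mu_2(z+1),
  \end{aligned}
 \]
 where terms in which \(G\) vanishes are omitted. By \eqref{eq:new}, \(\pf(y,0)=\ac[(q-1)y+\pi_0(y)]\) is strictly increasing, so \(R>0\). Setting \(y=0\) shows that \(\pf(2,z)\) is proportional to \(\hat\mu_2(z)/\mu_2(z)\) on \(\hat I\). By \eqref{eq:R} at \(y=0\) for the second shock, so is \(\pf(1,z)\).

 On the other hand, \eqref{eq:p2} gives
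 \[
  \frac{\pf(2,z)}{\pf(1,z)}=\frac{\pi_{N-1}(2)}{\pi_{N-1}(1)}+\frac{q-1}{q\pi_{N-1}(1)}\sum_{i=0}^{N-2}\Pv(S_2=\{i,i+1\})\frac{\bar\pi_i(z)}{\bar\pi_{N-1}(z)}.
 \]
 The last fraction equals \(1\) at \(z=0\) and \(q^{N-1-i}>1\) at \(z=N-1\). So the ratio is not constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rh}]
 We weight each walker by the jump of density that it carries. By \cite[(4.5)]{bdp},
 \[
  w_k:=\vr(\si_{k-1})-\vr(\si_k)=\frac{\e{\si_k}}{\e{\si_k}-\bc}.
 \]
 By \eqref{eq:walk}, a site with labels \(k-m+1,\dots,k\) contributes
 \[
  w_k(\e{\de m}-1)(\e{\si_k}-\bc)=\e{\si_{k-m}}-\e{\si_k}
 \]
 to the drift of \(Y=\sum_kw_kX_k\). These contributions telescope, so the drift is \(\e{\si_0}-\e{\si_n}\) in every configuration. Jumps and rates are bounded. The strong law for martingales therefore gives \(Y(t)/t\to\e{\si_0}-\e{\si_n}\) almost surely.

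 The walkers stay together, as noted in \cite{bdp}; we include the argument. Put \(r_k=(\e\de-1)(\e{\si_k}-\bc)\), so that \(r_k-r_{k+1}=(\e\de-1)^2\e{\si_{k+1}}>0\). Suppose \(X_k<X_{k+1}\). Walker \(k\) has the top label on its site, so it jumps at rate at least \(r_k\). Walker \(k+1\) jumps only if it is alone, and then at rate \(r_{k+1}\). Hence \(X_{k+1}-X_k\) is dominated by a random walk with negative drift reflected at \(1\), and it is almost surely \(o(t)\). Since \(\sum_kw_k=\vr(\si_0)-\vr(\si_n)\ne0\), the proposition follows.
\end{proof}

\end{document}
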